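\documentclass[11pt]{amsart}
\usepackage{amssymb}
\usepackage{enumerate}
\usepackage{hyperref}

\numberwithin{equation}{section}
\newtheorem{theorem}{Theorem}[section]
\newtheorem{lemma}[theorem]{Lemma}
\newtheorem{proposition}[theorem]{Proposition}
\theoremstyle{definition}
\newtheorem{remark}[theorem]{Remark}
\newtheorem{definition}[theorem]{Definition}
\newtheorem{assumption}[theorem]{Assumption}

\def\R{{\mathbb R}}
\def\l{\lambda}
\def\eps{\varepsilon}
\DeclareMathOperator{\spt}{spt}
\DeclareMathOperator{\dist}{dist}
\DeclareMathOperator{\diam}{diam}
\DeclareMathOperator{\distb}{Dist_b}

\begin{document}
\title[Partial transport by duality and mass balance]{Dynamics of Optimal Partial Transport by Duality and Mass Balance}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{abstract}
In optimal partial transport only an amount $m$ of mass is moved, and a free boundary separates the moved mass from the rest. D\'avila and Kim estimated the motion of this boundary in terms of $m$ and of the cost cap $\l$, and studied its strict monotonicity. We give a proof of their results that uses no regularity theory. The H\"older and Lipschitz estimates follow from one truncation of the dual potentials. The lower bound on the speed needs a correction, which we supply. Strict monotonicity follows from a mass balance integrated along lines. It is proved, as in their work, for strictly convex domains, but with densities that are only bounded above and below. For general domains we show that two free boundaries meet in a set of zero area.
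\end{abstract}
\maketitle

\section{Introduction}

Suppose that only a portion of one mass distribution has to be moved onto another, as cheaply as possible. This is the \emph{optimal partial transport} problem of Caffarelli and McCann \cite{CM}; see also Figalli \cite{Fi}. It can be parametrized by the transported mass $m$, or by a cap $\l$ on the cost of moving a unit of mass. The \emph{active region}, from which mass is taken, grows with either parameter. For the quadratic cost, D\'avila and Kim \cite[Theorem 4.5]{DK} gave five assertions describing the motion of its free boundary.

The aim of this paper is to derive these assertions from Kantorovich duality by elementary arguments (see Theorem~\ref{th: main}). The free boundary is the zero set of a dual potential $U_\l$, which has a definite slope in one direction. A truncation shows that we can take
\[
0\le U_{\l_2}-U_{\l_1}\le \l_2-\l_1 ,
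\]
and the four quantitative assertions are read off from this. The lower inequality corresponds to \cite[Theorem 6.1]{DK}, which is proved there through Aleksandrov's lemma and a transversality argument. The truncation is an instance of the lattice method of Topkis \cite{To}, developed for transport potentials by L\'eger and Sylvestre \cite{LS}.

The fifth assertion, that free boundaries for different parameters do not touch, is the hard one. The argument in \cite{DK} uses the boundary regularity theory of \cite{CM}, Caffarelli's interior $C^{2,\alpha}$ theory, the strong maximum principle and Hopf's lemma. The last step calls for uniform ellipticity up to the free boundary, which for uniformly convex domains is now available from Chen, Liu and Wang \cite{CLW}. For a strong maximum principle for generalized Monge--Amp\`ere solutions, see Jian and Tu \cite{JT}. We replace all of these tools by one estimate on lines (Lemma~\ref{lem: cross}) and a volume count (Lemma~\ref{lem: contact}). Several ingredients have precedents. Comparing the masses of sublevel sets underlies McCann's use of Aleksandrov's lemma \cite{Mc}. Delalande and M\'erigot \cite{DM} estimate differences of convex functions line by line. The final iteration is in the spirit of De Giorgi \cite{DG}.

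Our statement differs from the one printed in \cite{DK} in two places (see Remark~\ref{rm: compare}). Assertion 1 is false as printed, and we prove a corrected form. Assertion 5 is printed without a convexity hypothesis, but is proved in \cite{DK} only for strictly convex domains. We also need convexity for the pointwise statement. Without it we prove disjointness only up to a set of zero area.

\subsection*{Organization of the paper:}
Section~\ref{S: two} recalls the problem and its dual. Section~\ref{S: pre} gives the assumptions and describes the active regions, with one degenerate case left to the appendix. Section~\ref{S: main} states the results. The potentials are ordered in Section~\ref{S: order}, and the quantitative assertions follow in Sections~\ref{S: mass} and \ref{S: cap}. Section~\ref{S: strict} treats strict monotonicity.

\section{Primal and dual formulations}\label{S: two}

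\subsection{Notation}
\begin{enumerate}[\bf 1.]
\item {\bf Mass distributions:} $\mu=f\,dx$ and $\nu=g\,dy$ are probability measures with supports $\overline\Omega$ and $\overline\Lambda$, where $\Omega,\Lambda\subset\R^n$ are bounded open sets.
\item {\bf Plans:} $\Gamma_\le$ is the set of nonnegative measures on $\overline\Omega\times\overline\Lambda$ whose marginals are at most $\mu$ and $\nu$.
\item {\bf Cost:} $c(x,y)=\frac12|x-y|^2$.
\end{enumerate}

\subsection{The two problems}
For $\l>0$, let $\gamma_\l$ minimize $\int(c-\l)\,d\gamma$ over $\Gamma_\le$, and let $m(\l)$ be its total mass. A pair of continuous functions $u\ge0$ on $\overline\Omega$ and $v\ge0$ on $\overline\Lambda$ is \emph{$\l$-admissible} if $u(x)+v(y)\ge\l-c(x,y)$. It is \emph{$\l$-optimal} if, among such pairs, it minimizes
\[
I(u,v)=\int u\,d\mu+\int v\,d\nu .
\]
We use Kantorovich duality in the following form \cite[Chapter 1]{Sa}. For continuous $b$ on $\overline\Omega\times\overline\Lambda$, the maximum of $\int b\,d\gamma$ over plans with marginals $\mu,\nu$ equals the minimum of $I(u,v)$ over continuous pairs with $u+v\ge b$, and both are attained.

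\begin{proposition}[Duality; compare {\cite[Section 2]{CM}}]\label{prop: dual}
There is a $\l$-optimal pair. For every such pair, $u+v=\l-c$ on $\spt\gamma_\l$, and the marginals of $\gamma_\l$ agree with $\mu$ on $\{u>0\}$ and with $\nu$ on $\{v>0\}$.
\end{proposition}

\begin{proof}
For $\gamma\in\Gamma_\le$ and any admissible pair,
\begin{equation}\label{eq: weak}
\int(\l-c)\,d\gamma\le\int(u+v)\,d\gamma\le I(u,v).
\end{equation}
Apply Kantorovich duality to $b=(\l-c)_+$. Since $\min u+\min v\ge0$, moving a constant from one function to the other makes the pair admissible. This pair and the restriction of the maximizing plan to $\{c<\l\}$ give equality in \eqref{eq: weak}. Hence equality holds for $\gamma_\l$ and every optimal pair, which is the claim.
\end{proof}

\section{Assumptions, potentials, and active regions}\label{S: pre}

We work under the hypotheses of \cite[Assumption 3.1]{DK}.

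\begin{assumption}\label{as: main}\
\begin{enumerate}[\bf 1.]
\item {\bf (domains)} $\Omega$ and $\Lambda$ are bounded, connected and smooth.
\item {\bf (separation)} In suitable coordinates $\Omega\subset\{x_n<0\}$ and $\Lambda\subset\{y_n>0\}$, and $\dist(\Omega,\Lambda)\ge\delta>0$.
\item {\bf (densities)} $0<\beta_1\le f,g\le\beta_2$ on $\Omega$ and $\Lambda$, respectively.
\end{enumerate}
\end{assumption}

We write $a\lesssim b$ if $a\le Cb$ with $C$ depending only on $\Omega,\Lambda,\beta_1,\beta_2$. We put $L=\diam(\Omega\cup\Lambda)$ and call the direction $e_n$ \emph{vertical}. The \emph{active region} $A^\Omega$ is the set of $x\in\Omega$ in the projection of $\spt\gamma_\l$, and the \emph{free boundary} is $F=\partial A^\Omega\setminus\partial\Omega$. The set $A^\Lambda$ is defined likewise. The assumptions are symmetric, so each statement about $\Omega$ has a counterpart for $\Lambda$.

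\subsection{Potential functions}
Given a $\l$-optimal pair, define on $\R^n$
\[
U(x)=\max_{y\in\overline\Lambda}\big[\l-c(x,y)-v(y)\big],\qquad
V(y)=\max_{x\in\overline\Omega}\big[\l-c(x,y)-u(x)\big].
\]
The pair $(U_+,v)$ is admissible and $U_+\le u$, so $u=U_+$ on $\overline\Omega$. Likewise $v=V_+$ on $\overline\Lambda$. Thus
\[
\phi=U+\tfrac12|x|^2\qquad\text{and}\qquad\psi=V_++\tfrac12|y|^2
\]
are convex, and $U$ is $L$-Lipschitz on $\overline\Omega$. For $x\in\R^n$ and $y\in\overline\Lambda$ put
\[
\sigma(x,y)=\phi(x)+\psi(y)-x\cdot y-\l\ge0,\qquad Y(x)=\{y\in\overline\Lambda\mid\sigma(x,y)=0\}.
\]
The set $Y(x)$ consists of the maximizers in the definition of $U(x)$. Along a line with direction $e$, the slope of $\phi$, wherever it exists, equals $e\cdot y$ for all $y\in Y(x)$. By Proposition~\ref{prop: dual}, $\sigma=0$ and $U\ge0$ on $\spt\gamma_\l$. Hence $y=\nabla\phi(x)$ and $x=\nabla\psi(y)$ for $\gamma_\l$-a.e.\ $(x,y)$.

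For $(x,y)\in\spt\gamma_\l$ and $y_0\in Y(x_0)$ we also have
\begin{equation}\label{eq: two}
\begin{aligned}
(x-x_0)\cdot(y-y_0)&\ge0,\\
(x-x_0)\cdot(y-x_0)&\ge\tfrac12|x-x_0|^2-U(x_0).
\end{aligned}
\end{equation}
The first expression equals $\sigma(x,y_0)+\sigma(x_0,y)$. The second inequality follows from $\sigma(x_0,y)\ge\sigma(x,y)$ and $U(x)\ge0$.

\subsection{Active regions}
Clearly $U$ is nondecreasing in $x_n$ on $\{x_n\le0\}$. Moreover, there is $\kappa\in(0,L)$ with $\kappa\gtrsim1$ such that
\begin{equation}\label{eq: slope}
y_n-x_n\ge\kappa\qquad\text{whenever }x\in\overline\Omega,\quad U(x)\le\kappa,\quad y\in Y(x).
\end{equation}
This is obvious if the hyperplane misses $\overline\Omega$ or $\overline\Lambda$, which can always be arranged for convex domains. The remaining case is checked in the appendix. So on each vertical line, $U$ has slope at least $\kappa$ a.e.\ in $\Omega\cap\{U\le\kappa\}$.

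\begin{lemma}[Nondegeneracy]\label{lem: basic}\
\begin{enumerate}[\rm (a)]
\item Each vertical line meets $\Omega\cap\{0\le U\le t\}$ in a set of length $\lesssim t$. In particular, $\mu\{0\le U\le t\}\lesssim t$.
\item If $U(x)=0$ and $B_r(x)\subset\Omega$, then $\{U>0\}$ and $\{U<0\}$ each occupy a volume $\gtrsim r^n$ in $B_r(x)$.
\item We have $A^\Omega=\Omega\cap\{U\ge0\}$ and $F=\Omega\cap\{U=0\}$. The first marginal of $\gamma_\l$ is $\mu|_{A^\Omega}$.
\item For $x\in\Omega$, we have $\dist(x,F\cup\partial\Omega)\lesssim|U(x)|$.
\end{enumerate}
\end{lemma}

\begin{proof}
Part (a) follows from the slope bound if $t\le\kappa$, and is trivial otherwise. For (b), note that $\pm U(x\pm\frac r2e_n)\ge\min\{\kappa,\kappa r/2\}\gtrsim r$ and that $U$ is Lipschitz. The first marginal is concentrated on $\{U\ge0\}$ and equals $\mu$ on $\{U>0\}$, so (c) follows from (a) and (b). In (d) we may assume $|U(x)|\le\kappa$. Moving vertically from $x$, we then reach $F\cup\partial\Omega$ within distance $|U(x)|/\kappa$.
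\end{proof}

\section{Main results}\label{S: main}

Fix $\l_1<\l_2$ such that $m_i=m(\l_i)$ satisfy $0<m_1<m_2<1$, and put $\Delta=\l_2-\l_1$. Objects attached to $\l_i$ carry the subscript $i$, and $A_i=A_i^\Omega$.

\begin{definition}[$b$-distance \cite{DK}]
With $N_\eps$ denoting the $\eps$-neighbourhood,
\[
\distb(F_1,F_2)=\inf\{\eps\mid F_1\subset N_\eps(F_2\cup\partial\Omega),\ F_2\subset N_\eps(F_1\cup\partial\Omega)\}.
\]
We write $d_H$ for the Hausdorff distance between $\partial(\Omega\setminus A_1)$ and $\partial(\Omega\setminus A_2)$.
\end{definition}

\begin{theorem}[Motion of the free boundary]\label{th: main}
Under Assumption~\ref{as: main}:
\begin{enumerate}[\rm 1.]
\item {\bf (Lower bounds)} We have $m_2-m_1\lesssim d_H$ and
\[\min\{m_2-m_1,\ 1-(m_2-m_1)\}\lesssim\distb(F_1,F_2).\]
\item {\bf (H\"older bound in $m$)} $\distb(F_1,F_2)\lesssim(m_2-m_1)^{1/n}$.
\item {\bf (Lipschitz bound in $\l$)} $\distb(F_1,F_2)\lesssim\l_2-\l_1$.
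\item {\bf (Lipschitz bound for the mass)} $m_2-m_1\lesssim\l_2-\l_1$.
\item {\bf (Strict monotonicity)} We always have $\mathcal H^{n-1}(F_1\cap F_2)=0$. If $\Omega$ is convex and $\Lambda$ is strictly convex, then
\[\overline{F_1}\cap\overline{F_2}=\emptyset.\]
\end{enumerate}
\end{theorem}

Assertions 1 and 2 are proved in Section~\ref{S: mass}, assertions 3 and 4 in Section~\ref{S: cap}, and assertion 5 in Section~\ref{S: strict}.

\begin{remark}[Comparison with {\cite[Theorem 4.5]{DK}}]\label{rm: compare}\
\begin{enumerate}[(a)]
\item Assertion 1 is printed there as $m_2-m_1\lesssim\distb(F_1,F_2)$, which is false. For uniform densities on $\Omega=(-1,0)$ and $\Lambda=(1,2)$ we have $F_i=\{-m_i\}$. Taking $m_1=\eps$ and $m_2=1-\eps$ gives $\distb(F_1,F_2)=\eps$ for small $\eps$. By Lemma~\ref{lem: basic}(b), the same failure occurs for any domains as $m_1\to0$ and $m_2\to1$. Our version gives the printed inequality whenever $m_2-m_1$ stays away from $1$. It gives it without restriction if the distance is read as $d_H$, as suggested in \cite[Remark 4.3]{DK}.
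\item Assertion 5 is printed there as $F_1\cap F_2=\emptyset$ for $f,g\in C^\alpha$. The result established is \cite[Assumption 8.1 and Theorem 8.5]{DK}, for two strictly convex domains and $C^1$ densities. Our version contains that result, needs no continuity of $f$ or $g$, and also excludes contact on $\partial\Omega$. Whether $F_1\cap F_2$ must be empty for nonconvex domains is not settled here or in \cite{DK}.
\end{enumerate}
\end{remark}

\section{Ordering of the potential functions}\label{S: order}

\begin{theorem}[Two-sided monotonicity]\label{th: order}
There are $\l_i$-optimal pairs $(u_i,v_i)$ such that $0\le u_2-u_1\le\Delta$ and $0\le v_2-v_1\le\Delta$.
\end{theorem}

\begin{proof}
Start with any optimal pairs. Put $a=u_2-u_1$, $b=v_2-v_1$ and $T(s)=\min\{s_+,\Delta\}$. We claim that
\[
\big(u_1+T(a),\ v_1+T(b)\big)\qquad\text{and}\qquad\big(u_2-T(a),\ v_2-T(b)\big)
\]
are admissible for $\l_2$ and $\l_1$, respectively. Each entry lies between $u_1$ and $u_2$, or between $v_1$ and $v_2$, so it is nonnegative.

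Let $s_i=u_i+v_i+c-\l_i\ge0$ be the slacks in the constraints. The new pairs have slacks $s_1+\theta$ and $s_2-\theta$, where
\[
\theta=T(a)+T(b)-\Delta=T(a)-T(\Delta-b).
\]
As $T$ is nondecreasing and $1$-Lipschitz, $\theta$ lies between $0$ and $a+b-\Delta=s_2-s_1$. Both new slacks therefore lie between $s_1$ and $s_2$, proving the claim.

The sum of the two values of $I$ is unchanged, so both new pairs are optimal. Keep $(u_1,v_1)$, and replace $(u_2,v_2)$ by the first new pair.
\end{proof}

We use these pairs from now on, and set
\[
w=U_2-U_1,\qquad w^*=\Delta-(v_2-v_1).
\]
Then $0\le w^*\le\Delta$, and the definition of $U_i$ gives
\begin{equation}\label{eq: order}
0\le w\le\Delta\quad\text{on }\R^n.
\end{equation}
In particular $A_1\subset A_2$ and $m_2-m_1=\mu(A_2\setminus A_1)$. Similarly, $A_1^\Lambda\subset A_2^\Lambda$.

\section{Dependence on the mass: Proof of Theorem~\ref{th: main}, assertions 1 and 2}\label{S: mass}

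\begin{proof}[\bf Proof of assertion 1]
Let $x\in A_2\setminus A_1$, and move upward to the first point $z\in\partial(\Omega\setminus A_1)$. Since $U_2\le0$ on $\partial(\Omega\setminus A_2)$, we have $0\le U_2(x)\le U_2(z)\le Ld_H$. Lemma~\ref{lem: basic}(a) now gives $m_2-m_1\lesssim d_H$.

For the second bound, let $d>\distb(F_1,F_2)$. We may assume that $d$ is small. Put
\[
M=2L^2/\kappa,\qquad r=(1+M/\kappa)d,\qquad\Omega_r=\{x\in\Omega\mid\dist(x,\partial\Omega)>r\}.
\]
Then $Md\le\kappa$, the set $\Omega_r$ is connected, and $\mu(\Omega\setminus\Omega_r)\lesssim d$. On $(F_1\cup F_2)\cap\Omega_d$ we have $w\le Ld$. Consider
\[
D=\{x\in\Omega_r\mid U_1(x)\le0,\ U_2(x)\ge Md\}.
\]
Neither inequality can be an equality at a point $x\in D$. Indeed, $U_1(x)=0$ implies $U_2(x)\le Ld<Md$. If $U_2(x)=Md$, then $z=x-se_n\in F_2\cap\Omega_d$ for some $s\in[Md/L,Md/\kappa]$, and so
\[
U_1(x)\ge U_1(z)+\kappa s\ge-Ld+2Ld>0.
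\]
Thus $D$ is open and closed in $\Omega_r$. If $D=\emptyset$, then Lemma~\ref{lem: basic}(a) gives $m_2-m_1\lesssim d$. If $D=\Omega_r$, then $1-(m_2-m_1)\le\mu(\Omega\setminus\Omega_r)\lesssim d$.
\end{proof}

\begin{proof}[\bf Proof of assertion 2]
Let $x\in F_j$, and suppose that $B_r(x)$ misses $F_i\cup\partial\Omega$, where $i\ne j$. If $j=1$, then $U_2>0$ on this ball. If $j=2$, then $U_1<0$ on it. In both cases Lemma~\ref{lem: basic}(b), applied to $U_j$, gives $r^n\lesssim\mu(A_2\setminus A_1)$.
\end{proof}

\section{Dependence on the cost cap: Proof of Theorem~\ref{th: main}, assertions 3 and 4}\label{S: cap}

By \eqref{eq: order}, we have $|U_2|\le\Delta$ on $F_1$ and $|U_1|\le\Delta$ on $F_2$. Assertion 3 is therefore Lemma~\ref{lem: basic}(d). Also $A_2\setminus A_1\subset\{0\le U_2\le\Delta\}$, so assertion 4 is Lemma~\ref{lem: basic}(a). \qed

\section{Strict monotonicity: Proof of Theorem~\ref{th: main}, assertion 5}\label{S: strict}

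If $n=1$, then $F_i$ is the single point cutting off mass $m_i$, and the assertion is clear. Assume $n\ge2$. Everything below rests on the identity
\begin{equation}\label{eq: id}
w^*(y)-w(x)=\sigma_1(x,y)-\sigma_2(x,y).
\end{equation}
It shows that $w^*(y)\le w(x)$ on $\spt\gamma_1$, and $w^*(y)\ge w(x)$ on $\spt\gamma_2$. For $t>0$ put
\begin{gather*}
S_t=\{x\in\Omega\mid U_1(x)<0<U_2(x),\ w(x)<t\},\qquad G(t)=\mu(S_t)/t,\\
E_t=\{y\in\Lambda\mid w^*(y)<t\}.
\end{gather*}
The inequality on $\spt\gamma_1$ gives
\begin{equation}\label{eq: push}
\mu(A_1\cap\{w<t\})\le\nu(E_t).
\end{equation}
Note also that $w^*=\Delta$ on the nonempty open set $\Lambda\setminus A_2^\Lambda$.

\subsection{Mass balance along lines}

\begin{lemma}\label{lem: G}
The function $G$ is bounded, and $G(t)\to0$ as $t\to0$.
\end{lemma}

\begin{proof}
Since $S_t\subset\{0<U_2<t\}$, each vertical line meets $S_t$ in length $\lesssim t$. By dominated convergence, it suffices to show that each such line misses $S_t$ for small $t$. If $U_1$ and $U_2$ have a common zero on the line in $\overline\Omega$, this follows from their monotonicity in $x_n$. Otherwise $w$ has a positive lower bound on the compact part of the line in $\overline\Omega\cap\{U_1\le0\le U_2\}$.
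\end{proof}

\begin{definition}[Crossing]
An oriented segment $[a,b]\subset A_2$ is a \emph{$(t,\omega)$-crossing} if
\begin{enumerate}[(i)]
\item $w(a)\le t$ and $w(b)\ge5t$;
\item along the segment, $w$ is $\omega$-Lipschitz and the slope of $\phi_2$ varies by at most $\omega$.
\end{enumerate}
Crossings in $A_2^\Lambda$ are defined in the same way, with $w^*$ and $\psi_2$.
\end{definition}

Condition (ii) always holds with $\omega=L$. We measure a family of lines with direction $e$ by the $(n-1)$-dimensional measure of its trace on $e^\perp$.

\begin{lemma}[Few lines carry a crossing]\label{lem: cross}
For every unit vector $e$, the lines containing a $(t,\omega)$-crossing with direction $e$ have measure $\lesssim\omega\,G(4t)$.
\end{lemma}

\begin{proof}
Let $\zeta(s)=(4t-s)_+$ and $q(x,y)=\zeta(w(x))-\zeta(w^*(y))$. Then $q\ge0$ on $\spt\gamma_2$ and $q\le0$ on $\spt\gamma_1$. Comparing the marginals of the two plans,
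\begin{equation}\label{eq: balance}
\int q\,d\gamma_2\le\int q\,d(\gamma_2-\gamma_1)\le\int_{A_2\setminus A_1}\zeta(w)\,d\mu\le16t^2G(4t).
\end{equation}
We regard $q$ as a function of $x\in A_2$ through $y=\nabla\phi_2(x)$, or as a function of $y\in A_2^\Lambda$ through $x=\nabla\psi_2(y)$. By \eqref{eq: balance} and Fubini's theorem, it suffices to show that, on almost every line, the integral of $q$ over a crossing is at least $t^2/\omega$.

Let $[a,b]\subset A_2$ be a crossing, identified with a real interval, and put $\tau=t/\omega$. Then $b-a\ge4\tau$. Moreover $w\le2t$ on $[a,a+\tau]$, and $w\ge4t$ on $[b-\tau,b]$. For $y=\nabla\phi_2(x)$, the identity \eqref{eq: id} and convexity give
\begin{align*}
w(x+\tau e)-w^*(y)&\le\sigma_2(x+\tau e,y)=\phi_2(x+\tau e)-\phi_2(x)-\tau e\cdot y\\
&\le\tau\big[\partial_e\phi_2(x+\tau e)-\partial_e\phi_2(x)\big].
\end{align*}
As $\zeta$ is nonincreasing and $1$-Lipschitz, it follows that
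\[
q(x)\ge\zeta(w(x))-\zeta(w(x+\tau e))-\tau\big[\partial_e\phi_2(x+\tau e)-\partial_e\phi_2(x)\big].
\]
Integrate over $[a,b-\tau]$. Both differences telescope, leaving
\[
\int_a^bq\ge\int_a^{a+\tau}\zeta(w)-\int_{b-\tau}^b\zeta(w)-\tau^2\omega\ge2t\tau-0-t\tau=\frac{t^2}\omega .
\]
For a crossing in $A_2^\Lambda$ and $x=\nabla\psi_2(y)$, the identity \eqref{eq: id} gives $w(x)-w^*(y-\tau e)\le\sigma_2(x,y-\tau e)$. Hence
\[
q(y)\ge\zeta(w^*(y-\tau e))-\zeta(w^*(y))-\tau\big[\partial_e\psi_2(y)-\partial_e\psi_2(y-\tau e)\big],
\]
and integrating over $[a+\tau,b]$ gives the same bound.
\end{proof}

\begin{proof}[\bf Proof of assertion 5 for general domains]
Fix a direction. The lines containing a segment in $A_2$ that runs from a zero of $w$ to a point where $w>0$ form a null set. Indeed, such a segment is a $(t,L)$-crossing for all small $t$, and Lemmas~\ref{lem: G} and \ref{lem: cross} apply. The same holds for $w^*$ and segments in $\Lambda$, since we may shorten them so that $w^*<\Delta$ on them.

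Let $B\subset\Lambda$ be a ball on which $w^*\not\equiv0$. Each point of $B$ has a neighbourhood from which the rays in one fixed direction reach $B\cap\{w^*>0\}$. So $\{w^*=0\}\cap B$ is null. Since $\Lambda$ is connected and $w^*\not\equiv0$, chains of overlapping balls show that $\{w^*=0\}$ is null. By \eqref{eq: push}, so is $A_1\cap\{w=0\}$.

Each $x\in F_1\cap F_2$ is a zero of $w$ and the lower end of a vertical segment in $A_1$. On almost every vertical line, $w$ cannot vanish on a whole segment in $A_1$. Hence the vertical projection of $F_1\cap F_2$ is null. By \eqref{eq: slope}, $F_1$ is locally a Lipschitz graph, so $\mathcal H^{n-1}(F_1\cap F_2)=0$.
\end{proof}

\subsection{Convex domains}
Now let $\Omega$ be convex and $\Lambda$ strictly convex. We must show that the compact set
\[
Z=\{x\in\overline\Omega\mid U_1(x)=U_2(x)=0\}
\]
is empty. The next lemma is all that we need in place of the boundary regularity and transversality results of \cite{CM,CLXW}.

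\begin{lemma}[Contact points]\label{lem: contact}
Let $x_0\in Z$. Then $Y_1(x_0)=Y_2(x_0)$ is a single point $y_0$, and $w^*(y_0)=0$. Moreover, $(p-x_0)\cdot(y_0-x_0)>0$ for some $p\in\Omega$.
\end{lemma}

\begin{proof}
Take $y_0\in Y_1(x_0)$. By \eqref{eq: id}, $0\le w^*(y_0)=-\sigma_2(x_0,y_0)\le0$. Thus $w^*(y_0)=0$, $y_0\in Y_2(x_0)$ and $v_2(y_0)\ge\Delta>0$. Move the origin to $x_0$. By \eqref{eq: two}, we have $|x|^2\le2x\cdot y$ on $\spt\gamma_2$.

We claim that there is no $\bar y\in\overline\Lambda$ with $v_2(\bar y)>0$ such that, for some constant $K$,
\begin{equation}\label{eq: thin}
x\cdot\bar y\le K|x||y-\bar y|\qquad\text{for all }(x,y)\in\spt\gamma_2.
\end{equation}
Otherwise, for such pairs with $y\in B_\rho(\bar y)$, we would have
\[
\tfrac12|x|^2-\rho|x|\le x\cdot\bar y\le K\rho|x|.
\]
So $|x|=O(\rho)$ and $|x\cdot\bar y|=O(\rho^2)$. As $\bar y\ne0$, these points $x$ carry mass $O(\rho^{n+1})$. But for small $\rho$ they supply the whole mass $\nu(B_\rho(\bar y))\gtrsim\rho^n$. This proves the claim.

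If no $p$ exists, then \eqref{eq: thin} holds with $\bar y=y_0$ and $K=0$, a contradiction.

Suppose that $Y_2(0)$ has a second point. This set is convex, because $\sigma_2(0,\cdot)$ is convex. By strict convexity of $\Lambda$ it contains a point $y_1\in\Lambda$ so close to $y_0$ that $v_2(y_1)>0$. For small $s>0$, the point $\bar y=y_1/(1+s)$ lies in $\Lambda$ and has $v_2(\bar y)>0$. The inequality $x\cdot(y-y_1)\ge0$ from \eqref{eq: two} reads $s\,x\cdot\bar y\le x\cdot(y-\bar y)$. This gives \eqref{eq: thin} again, a contradiction.
\end{proof}

\begin{proof}[\bf Proof of assertion 5 for convex domains]
Suppose that $Z\ne\emptyset$. We will show that $G(t)$ is at least of order $t^{n-1}$ and at most of order $t^n$. Below, $t$ is small and $C$ is independent of $t$ and $\eps$.

\emph{Step 1: the lower bound.} Choose a ball $B\subset\Lambda$ on which $w^*=\Delta$. Each point of $\overline\Lambda$ has a neighbourhood $O$ and $n$ independent directions such that all rays from $O$ in these directions meet $B$. Such a ray from a point of $E_t$, stopped when $w^*$ first equals $5t<\Delta$, is a $(t,L)$-crossing. By Lemma~\ref{lem: cross}, the $n$ corresponding projections of $E_t\cap O$ have measure at most $CG(4t)$.

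The Loomis--Whitney inequality \cite{LW} bounds $|E|^{n-1}$ by the product of the measures of the $n$ coordinate projections of an open set $E$. Using it after a linear change of variables, and covering $\overline\Lambda$ by finitely many sets $O$, we get
\begin{equation}\label{eq: iso}
|E_t|\le C\,G(4t)^{n/(n-1)}.
\end{equation}
By Lemma~\ref{lem: contact}, the Lipschitz function $w^*$ vanishes somewhere in $\overline\Lambda$. Hence $|E_t|\ge t^n/C$, and so $G(4t)\ge t^{n-1}/C$.

\emph{Step 2: the upper bound.} For $x_0\in Z$, let $e$ be the unit vector pointing from $x_0$ to the point $p$ of Lemma~\ref{lem: contact}. The maps $Y_i$ are upper semicontinuous and $\Omega$ is convex. So there are $k,r_0>0$ and a ball $O$ about $x_0$ with the following properties: $U_2$ has slope at least $k$ in direction $e$ on $O+[0,r_0]e$, and $[x,x+r_0e]\subset\Omega$ for all $x\in O\cap\Omega$. Fix a finite cover of $Z$ by such balls.

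Let $\eps>0$. On the compact set $Z$, the upper semicontinuous map $Y_1\cup Y_2$ is single-valued. Hence there is $r>0$, smaller than each of the finitely many $r_0$, such that
\[
\diam\bigcup_{x\in B_{2r}(z)}\big(Y_1(x)\cup Y_2(x)\big)\le\eps\qquad\text{for all }z\in Z.
\]
Thus condition (ii) holds with $\omega=\eps$ on every segment in such a ball $B_{2r}(z)$. Since $|U_i|<t$ on $S_t$, for small $t$ the set $S_t$ lies in our cover and within distance $r$ of $Z$.

Consider one ball $O$ of the cover, with direction $e$. Each line in this direction meets $S_t\cap O$ in length at most $t/k$. If the line contains a point $x\in S_t\cap O$, then $[x,x+re]\subset A_2$. This segment either contains a $(t,\eps)$-crossing or lies in $\{w<5t\}$. Use Lemma~\ref{lem: cross} for lines of the first kind and Fubini's theorem for the others. Summing over the cover gives
\[
G(t)\le C\eps\,G(4t)+\frac Cr\,\mu(A_2\cap\{w<5t\}).
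\]
By \eqref{eq: push}, the last measure is at most $\mu(S_{5t})+\nu(E_{5t})$. Since $tG(t)$ is nondecreasing, \eqref{eq: iso} yields
\[
G(t)\le C\Big(\eps+\frac{t+G(20t)^{1/(n-1)}}r\Big)G(20t).
\]
Choose first $\eps$ and then $t$ small. By Lemma~\ref{lem: G} we obtain $G(t)\le20^{-n}G(20t)$ for all small $t$. Iterating gives $G(t)=O(t^n)$, which contradicts Step 1.
\end{proof}

\appendix
\section{When both domains touch the hyperplane}

We prove \eqref{eq: slope} with $\kappa=\eps^2$, for a small $\eps$ depending only on $\Omega,\Lambda,\beta_1,\beta_2$. Suppose that it fails at $(x_0,y_0)$, and put $z=y_0-x_0$. Then $\delta\le|z|\le L$, $z_n\le\eps^2$ and $U(x_0)\le\eps^2$, and both points are within $\eps^2$ of the hyperplane.

As $\Lambda$ is smooth, $y_0$ lies in the closure of a ball $B_R(p)\subset\Lambda$ of fixed radius $R$. Since $p_n\ge R$, we have $|p-y_0-Re_n|^2\le2R\eps^2$. Put $\bar y=y_0+s(e_n-z)$, so that
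\begin{align*}
|\bar y-y_0-Re_n|^2&\le(R-s)^2+s^2L^2+O(\eps^2),\\
|\bar y-x_0|^2&\le(1-s)^2|z|^2+s^2+O(\eps^2).
\end{align*}
Fix $s>0$ small in terms of $R,L,\delta$. For small $\eps$, every $y\in B_\eps(\bar y)$ then lies in $\Lambda$ and is closer to $x_0$ than $y_0$ is. Since $\sigma(x_0,y)\ge\sigma(x_0,y_0)$, we get $v(y)>v(y_0)\ge0$. So the whole mass of this ball is transported.

Let $(x,y)\in\spt\gamma_\l$ with $y\in B_\eps(\bar y)$, and put $\xi=x-x_0$. Adding the inequalities \eqref{eq: two} with weights $1-s$ and $s$ gives
\[
s\,\xi_n+\eps|\xi|\ge s\big(\tfrac12|\xi|^2-\eps^2\big).
\]
Since $\xi_n\le\eps^2$, this forces $|\xi|\lesssim\eps$ and $|\xi_n|\lesssim\eps^2$. Hence $\eps^n\lesssim\nu(B_\eps(\bar y))\lesssim\eps^{n+1}$, which is false for small $\eps$. \qed

\end{document}
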